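\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\He}{\mathbb H}
\DeclareMathOperator{\tr}{tr}

\title[Homogeneous multipliers on Sobolev spaces]
{An elementary approach to homogeneous multipliers on
Heisenberg and Laguerre Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Basak, Garg and Thangavelu on
homogeneous Weyl multipliers on $W^{N,1}_L(\C^n)$ and homogeneous Fourier
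multipliers on $W^{N,1}(\He^n)$ and $\mathring W^{N,1}(\He^n)$. Translating a
test function to infinity shows that every multiplier of these spaces comes from
a finite measure. On the Heisenberg group this also removes the extra hypothesis
in their theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

This note is concerned with two noncommutative versions of a theorem of Bonami
and Poornima. The Fourier multipliers of $L^1(\R^d)$ are the Fourier transforms
of finite measures, and so a multiplier of $L^1(\R^d)$ which is homogeneous of
degree zero is constant. For the Sobolev space $W^{N,1}(\R^d)$, $d\geq2$, this
reasoning is not available, since Poornima \cite{P} showed that it has more
multipliers than $L^1(\R^d)$. The conclusion nevertheless survives, by the
following result \cite[Theorem 2]{BP}, which rests on Ornstein's non-inequality
\cite{O}.

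\begin{theorem}[Bonami--Poornima]\label{thm-BP}
Let $\sigma\in L^\infty(\R^d)$ be homogeneous of degree zero. If the Fourier
multiplier operator $S$ with symbol $\sigma$ satisfies
$\|\nabla^NSf\|_1\leq C\|\nabla^Nf\|_1$ for all Schwartz functions $f$, then
$\sigma$ is constant.
\end{theorem}

Basak, Garg and Thangavelu \cite{BGT} proved two analogues of this theorem. The
first deals with the Heisenberg group $\He^n$. A bounded measurable function
$m:\R\setminus\{0\}\to B(L^2(\R^n))$ acts on $L^2(\He^n)$ by
$\widehat{T_mf}(\lambda)=m(\lambda)\widehat f(\lambda)$, and $m$ is called
homogeneous of degree zero when $T_m$ commutes with the dilations
$\delta_r(z,t)=(rz,r^2t)$. For the Sobolev spaces $W^{N,p}(\He^n)$ built on the
left invariant vector fields, it was shown in \cite{JRV} that the multipliers are
those of $L^p(\He^n)$ if $1<p<\infty$, and an abstract description was found for
$p=1$. We prove the following.

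\begin{theorem}\label{thm-H}
Let $N\geq1$ and let $m$ be a left Fourier multiplier on $\He^n$, homogeneous of
degree zero. If $T_m$ is bounded on $W^{N,1}(\He^n)$ or on
$\mathring W^{N,1}(\He^n)$, then $m(\lambda)=cI$ for a constant $c$.
\end{theorem}

This contains \cite[Theorem 1.2]{BGT}. That theorem assumes in addition that each
$U(n)$-isotypic component of $m$ is a combination of higher order Riesz
multipliers, and it allows different constants for $\lambda>0$ and $\lambda<0$.
Whether the additional assumption can be dropped is posed there as an open
question.

The second analogue deals with the Weyl transform $W$ on $\C^n$. An operator
$M\in B(L^2(\R^n))$ acts on $L^2(\C^n)$ by $W(T_Mf)=MW(f)$. Radha and Thangavelu
\cite{RT} studied these operators on the Laguerre Sobolev spaces
$W_L^{N,p}(\C^n)$, and described the multipliers for $p=1$ as a dual space.
Homogeneity of $M$ is defined through Geller's operator analogues of spherical
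harmonics, see Definition \ref{def-hom}. The next statement is
\cite[Theorem 1.3]{BGT}.

\begin{theorem}[Basak--Garg--Thangavelu]\label{thm-W}
Let $N\geq1$ and let $M\in B(L^2(\R^n))$ be homogeneous of degree zero. If $T_M$
is bounded on $W_L^{N,1}(\C^n)$, then $M=cI$ for a constant $c$.
\end{theorem}

The proofs in \cite{BGT}, the only earlier ones known to us, reduce matters to
Theorem \ref{thm-BP}. One averages over $U(n)$, identifies each component with a
Riesz transform (which for Weyl multipliers requires kernel estimates for
functions of the special Hermite operator), and lets the Riesz transforms
degenerate to Euclidean ones.

Our proofs use none of these steps, nor Theorem \ref{thm-BP}, nor Ornstein's
non-inequality. They rest on one observation. The operators commute with right
translations, whereas the Sobolev norms are invariant only under left
translations. Under a right translation of size $r$ the Sobolev norm of $f$ grows
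like $r^N$, and the leading coefficient is a multiple of $\|f\|_1$ on $\C^n$, and
of $\|\partial_t^Nf\|_1$ on $\He^n$. It follows that, in contrast with $\R^d$,
\emph{every multiplier of these Sobolev spaces is given by a finite measure}.
Homogeneity is then exploited by integrating the measure against a function whose
scale shrinks to zero.

Apart from this observation, the devices we use are classical. The passage from
an $L^1$ bound to a measure is Wendel's argument \cite{We}. Pulling translates of
a function apart, as in Lemma \ref{lem-H}, goes back to H\"ormander \cite{H}.
Lemma \ref{lem-gauss} is the Gaussian case of Geller's Hecke--Bochner identity
\cite{G}. Isolating the atom at the origin is the mechanism of Wiener's lemma,
versions of which were recently obtained for multipliers of commutative Sobolev
spaces by Curc\u a and Wojciechowski \cite{CW}. Each of these steps is proved
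below.

\medskip\noindent\textbf{Organisation of the paper:}
Section \ref{sec-prelim} contains the definitions. Theorem \ref{thm-W} is proved
in subsection \ref{sub-W}, and Theorem \ref{thm-H}, independently, in Section
\ref{sec-H}. Two sign conventions for $W_L^{N,1}(\C^n)$ occur in \cite{BGT}, see
Remark \ref{rem-sign}. We follow the one used in the proofs there, and cover the
other in subsection \ref{sub-sign}. That subsection is the only place where
Theorem \ref{thm-BP} is used, and nothing else depends on it.

\medskip\noindent\textbf{Notations:}
We write $z=x+iy\in\C^n$, $z\cdot w=\sum z_jw_j$, $e_1=(1,0,\dots,0)$ and
$D_Rf(z)=f(Rz)$. Measures are complex Borel measures, and derivatives are taken
in the sense of distributions. The letter $\kappa$ stands for a \emph{nonzero}
constant, depending only on $n$ and on the bidegree $(a,b)$ at hand, which may
change from one occurrence to the next. The symbol $\sim$ means that the ratio
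tends to $1$.

\section{Preliminaries and basic facts}\label{sec-prelim}

We collect here the definitions that enter the two theorems. The standard facts
quoted can be found in \cite{F}, \cite{T} and \cite{G}. We shall also use that,
for locally integrable functions,
\begin{equation}\label{lsc}
u_k\to u\ \text{as distributions}\quad\Longrightarrow\quad
\|u\|_1\leq\liminf_k\|u_k\|_1,
\end{equation}
as one sees by pairing with test functions bounded by $1$.

\subsection{The Heisenberg group and its Sobolev spaces}
The group $\He^n$ is $\C^n\times\R$ with the product
$(z,t)(w,s)=(z+w,t+s+\frac12\Im(z\cdot\bar w))$. Its Fourier transform is
$\widehat f(\lambda)=\int f(g)\pi_\lambda(g)\,dg$, where
\[
\pi_\lambda(z,t)\varphi(\xi)
=e^{i\lambda t}e^{i\lambda(x\cdot\xi+\frac12x\cdot y)}\varphi(\xi+y),
\qquad\varphi\in L^2(\R^n).
\]
Translating $f$ on the right multiplies $\widehat f(\lambda)$ on the right, and
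$\widehat{u*f}=\widehat u\,\widehat f$ for $u*f(g)=\int u(h)f(h^{-1}g)\,dh$.
Hence $T_m$, which is bounded on $L^2(\He^n)$, commutes with right translations
and satisfies $T_m(u*f)=(T_mu)*f$ for $u,f\in C_c^\infty(\He^n)$.

With the left invariant fields $X_j=\partial_{x_j}+\frac12y_j\partial_t$ and
$Y_j=\partial_{y_j}-\frac12x_j\partial_t$, put
\[
\|f\|_{W^{N,1}}=\sum_{|\alpha|+|\beta|+2l\leq N}
\|X^\alpha Y^\beta\partial_t^lf\|_1 .
\]
The seminorm of $\mathring W^{N,1}(\He^n)$ keeps only the terms with
$|\alpha|+|\beta|+2l=N$. When we say that $T_m$ is bounded on one of these
spaces, we ask for the estimate only for $f\in C_c^\infty(\He^n)$.

\subsection{The Weyl transform and Laguerre Sobolev spaces}
Write $\pi(z)=\pi_1(z,0)$. The Weyl transform of a finite measure on $\C^n$ is
$W(\mu)=\int\pi(z)\,d\mu(z)$, and likewise for a function. It extends to
$L^2(\C^n)$, with the Plancherel formula $\tr(W(g)^*W(f))=(2\pi)^n(f,g)$. If $h$
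is a Schwartz function, then $W(h)$ is of trace class and
$\tr(\pi(z)^*W(h))=(2\pi)^nh(z)$. Taking conjugates and integrating gives
\begin{equation}\label{pair}
\tr\big(W(h)^*W(\mu)\big)=(2\pi)^n\int_{\C^n}\overline{h}\,d\mu .
\end{equation}
For the Hermite operator $H=-\Delta+|\xi|^2$, Mehler's formula reads
\begin{equation}\label{mehler}
e^{-tH}=W(p_t),\qquad p_t(z)=(4\pi\sinh t)^{-n}e^{-\frac14(\coth t)|z|^2},
\qquad\|p_t\|_1=(\cosh t)^{-n}.
\end{equation}
Set $\omega(z,w)=e^{\frac i2\Im(z\cdot\bar w)}
=e^{\frac14(z\cdot\bar w-\bar z\cdot w)}$, so that
$\pi(z)\pi(w)=\omega(z,w)\pi(z+w)$. The right and left twisted translations
$\tau_wf(z)=\omega(z,w)f(z-w)$ and $\tau'_wf(z)=\omega(z,w)^{-1}f(z-w)$ then
satisfy
\begin{equation}\label{transl}
W(\tau_wf)=W(f)\pi(w),\qquad W(\tau'_wf)=\pi(w)W(f).
\end{equation}
In particular $T_M$ commutes with every $\tau_w$.

The Laguerre Sobolev space $W_L^{N,1}(\C^n)$ is defined by the norm
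\begin{equation}\label{fields}
\|f\|_{W_L^{N,1}}=\sum_{|\alpha|+|\beta|\leq N}
\|Z^\alpha\overline Z{}^\beta f\|_1,\qquad
Z_j=\partial_{z_j}+\tfrac14\bar z_j,\quad
\overline Z_j=\partial_{\bar z_j}-\tfrac14z_j .
\end{equation}
Boundedness of $T_M$ on this space will be used only for Schwartz functions.

\begin{remark}\label{rem-sign}
The fields \eqref{fields} are the left invariant ones. They commute with
$\tau'_w$, and up to constant factors $W(Z_jf)=W(f)A_j^*$ and
$W(\overline Z_jf)=W(f)A_j$, where $A_j=\partial_{\xi_j}+\xi_j$. These are the
properties of $Z_j,\overline Z_j$ stated and used in
\cite[\S2.4 and the proof of Lemma 3.3]{BGT}. The coordinate formulas printed in
\cite[\S2.4]{BGT} have the opposite signs in the terms of order zero, and with the
present $W$ they would place $A_j^*,A_j$ to the left of $W(f)$. Proposition
\ref{prop-sign} shows that Theorem \ref{thm-W} holds on that reading too.
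\end{remark}

\subsection{Operator spherical harmonics and homogeneity}
Let $\mathcal H_{a,b}$ be the space of harmonic polynomials $P=P(z,\bar z)$ which
are homogeneous of degree $a$ in $z$ and $b$ in $\bar z$. Fix in each
$\mathcal H_{a,b}$ a basis that is orthonormal on the unit sphere, and let
$\mathcal B$ be the union of these bases. The Weyl correspondence $G(P)$ is the
Weyl transform of the symplectic Fourier transform
$(2\pi)^{-n}\int P(u)\omega(z,u)^{-1}du$. The latter is
$\kappa P(\partial_{\bar z},\partial_z)$ applied to the Dirac mass, so that on
Schwartz functions
\begin{equation}\label{GP}
G(P)=\kappa\,P(\partial_{\bar w},\partial_w)\pi(w)\big|_{w=0},
\qquad P\in\mathcal H_{a,b}.
\end{equation}

Let $E_k$ be the eigenspace of $H$ for the eigenvalue $2k+n$. It is spanned by
the Hermite functions $\Phi_\alpha$ with $|\alpha|=k$, and
$\dim E_k\sim\kappa k^{n-1}$. On linear maps from $E_k$ to $L^2(\R^n)$ consider
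the inner product
\[
(S_1,S_2)_k=\frac1{\dim E_k}\sum_{|\alpha|=k}(S_1\Phi_\alpha,S_2\Phi_\alpha).
\]
The notion of homogeneity is built on the following result of Geller \cite{G}
(see also \cite[\S2.7]{T}). The operator $G(P)$, $P\in\mathcal H_{a,b}$, vanishes
on $E_k$ if $k<a$. The remaining $G(P)$, $P\in\mathcal B$, form an orthogonal
basis for $(\cdot,\cdot)_k$, and their norms $C_{a,b}(k)$ satisfy
\begin{equation}\label{Cab}
C_{a,b}(k)^2=\kappa\,\frac{k!\,(k+n+b-1)!}{(k-a)!\,(k+n-1)!}\sim\kappa\,k^{a+b}.
\end{equation}

\begin{definition}[{\cite[\S2.6]{BGT}}]\label{def-hom}
An operator $M\in B(L^2(\R^n))$ is \emph{homogeneous of degree zero} if for all
$a,b$ and every $P\in\mathcal B\cap\mathcal H_{a,b}$ there is a number $B_P$ with
\[
(M,G(P))_k=B_P\,C_{a,b}(k)\qquad\text{for all }k\geq a.
\]
\end{definition}

If $B_P=0$ for all nonconstant $P\in\mathcal B$, then only the constant
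polynomial $P_0\in\mathcal B$ is left in the expansion of $M$ on $E_k$. Since
$G(P_0)$ is a scalar and $C_{0,0}(k)$ is its modulus, $M$ is then the same scalar
on every $E_k$. Thus Theorem \ref{thm-W} follows once we show that $B_P=0$
whenever $a+b>0$.

\section{Weyl multipliers on Laguerre Sobolev spaces}\label{sec-W}

\subsection{Homogeneous multipliers and measures}\label{sub-W}
We begin with the main observation, in which homogeneity plays no role.

\begin{lemma}\label{lem-W}
If $T_M$ is bounded on $W_L^{N,1}(\C^n)$, then $M=W(\mu)$ for a finite measure
$\mu$.
\end{lemma}

\begin{proof}
Differentiating $\tau_wf(z)=e^{\frac14(z\cdot\bar w-\bar z\cdot w)}f(z-w)$ gives
\[
Z_j\tau_w=\tau_w\big(Z_j+\tfrac12\bar w_j\big),\qquad
\overline Z_j\tau_w=\tau_w\big(\overline Z_j-\tfrac12w_j\big).
\]
Hence for $f\in W_L^{N,1}(\C^n)$, $r>0$ and $|\alpha|+|\beta|\leq N$,
\[
\|Z^\alpha\overline Z{}^\beta\tau_{2re_1}f\|_1
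=\|(Z+re_1)^\alpha(\overline Z-re_1)^\beta f\|_1 .
\]
The function on the right is a polynomial in $r$ with coefficients in $L^1$ and
leading term $\pm r^{\alpha_1+\beta_1}f$. Exactly $N+1$ pairs $(\alpha,\beta)$
have $\alpha_1+\beta_1=N$, and so
\begin{equation}\label{key}
\lim_{r\to\infty}r^{-N}\|\tau_{2re_1}f\|_{W_L^{N,1}}=(N+1)\|f\|_1 .
\end{equation}
Now let $f$ be a Schwartz function. As $T_M$ commutes with $\tau_w$, the
hypothesis gives
$\|\tau_wT_Mf\|_{W_L^{N,1}}\leq C\|\tau_wf\|_{W_L^{N,1}}$ for all $w$. Applying
\eqref{key} to both sides we obtain $\|T_Mf\|_1\leq C\|f\|_1$.

In particular the functions $T_Mp_t$ are bounded in $L^1$, so along a sequence
$t\to0$ they converge weak-$*$ to a finite measure $\mu$. For Schwartz functions
$\varphi,\psi$ on $\R^n$, the function $(\pi(z)\varphi,\psi)$ is continuous and
vanishes at infinity. We may therefore pass to the limit in
$(Me^{-tH}\varphi,\psi)=(W(T_Mp_t)\varphi,\psi)$, which gives $M=W(\mu)$.
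\end{proof}

We shall read off $B_P$ by testing $M$ against a Gaussian multiplied by $P$.

\begin{lemma}\label{lem-gauss}
Let $P\in\mathcal H_{a,b}$ and $h(z)=P(z)e^{-|z|^2/4}$. If $t>0$ and
$R=\sqrt{\coth t}$, then
\[
W(D_Rh)=\gamma(t)\,G(P)e^{-tH},\qquad\text{where }
\gamma(t)\sim\kappa\,t^{n+(a+b)/2}\text{ as }t\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{mehler} and \eqref{transl}, $\pi(w)e^{-tH}$ is the Weyl transform of
\[
\tau'_wp_t(z)=p_t(z)\,e^{-R^2|w|^2/4}
\exp\Big(\frac{R^2-1}4\,z\cdot\bar w+\frac{R^2+1}4\,\bar z\cdot w\Big).
\]
Apply $P(\partial_{\bar w},\partial_w)$ at $w=0$. For every smooth $u$, Leibniz's
rule gives
\[
P(\partial_{\bar w},\partial_w)\big(|w|^2u\big)(0)
=\tfrac14(\Delta P)(\partial_{\bar w},\partial_w)u(0)=0,
\]
so the factor $e^{-R^2|w|^2/4}$ may be replaced by $1$. By \eqref{GP} we get
\[
G(P)e^{-tH}=\kappa\,(R^2-1)^a(R^2+1)^b\,W(Pp_t).
\]
It remains to note that $D_Rh=R^{a+b}(4\pi\sinh t)^nPp_t$ and $R^2\sim1/t$.
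\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-W}]
Let $P\in\mathcal B\cap\mathcal H_{a,b}$. Computing the trace in the Hermite
basis and using Definition \ref{def-hom}, we have
\[
\tr\big((G(P)e^{-tH})^*M\big)
=B_P\sum_{k\geq a}e^{-(2k+n)t}(\dim E_k)\,C_{a,b}(k).
\]
Put $\nu=n+(a+b)/2$. By \eqref{Cab},
$(\dim E_k)C_{a,b}(k)\sim\kappa k^{\nu-1}$, and comparison with an integral gives
$\sum_kk^{\nu-1}e^{-2kt}\sim\Gamma(\nu)(2t)^{-\nu}$. So for every homogeneous $M$,
\begin{equation}\label{abel}
\lim_{t\to0}t^{n+(a+b)/2}\tr\big((G(P)e^{-tH})^*M\big)=\kappa B_P .
\end{equation}
By Lemma \ref{lem-W}, $M=W(\mu)$. Combining \eqref{abel} with Lemma
\ref{lem-gauss}, \eqref{pair} and dominated convergence, we find
\begin{align*}
\kappa B_P=\lim_{R\to\infty}\tr\big(W(D_Rh)^*W(\mu)\big)
&=(2\pi)^n\lim_{R\to\infty}\int_{\C^n}\overline{h(Rz)}\,d\mu(z)\\
&=(2\pi)^n\,\overline{P(0)}\,\mu(\{0\}).
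\end{align*}
If $a+b>0$ then $P(0)=0$, and hence $B_P=0$. Therefore $M$ is a scalar.
\end{proof}

\subsection{The opposite sign convention}\label{sub-sign}
With the other signs in \eqref{fields} the Sobolev norm is invariant under
$\tau_w$, and \eqref{key} fails. For this case we borrow from \cite{BGT} the idea
of dilating to the Euclidean situation and quoting Theorem \ref{thm-BP}. Taking a
weak limit of the whole operator avoids the reduction to Riesz transforms.

\begin{proposition}\label{prop-sign}
Theorem \ref{thm-W} remains true if the norm in \eqref{fields} is formed with
$\partial_{z_j}-\frac14\bar z_j$ and $\partial_{\bar z_j}+\frac14z_j$.
\end{proposition}

\begin{proof}
The operators $S_R=D_R^{-1}T_MD_R$ are uniformly bounded on $L^2(\C^n)$, so along
a sequence $R\to\infty$ they have a weak operator limit $S$. Each $S_R$ commutes
with the unitary operator $D_R^{-1}\tau_{w/R}D_R$, which converges strongly,
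together with its adjoint, as $R\to\infty$; its limit is the ordinary translation
by $w$. Hence $S$ is a Euclidean Fourier multiplier operator, with a symbol
$\sigma\in L^\infty(\R^{2n})$.

Conjugation by $D_R$ turns the two fields into
$R(\partial_{z_j}-\bar z_j/4R^2)$ and $R(\partial_{\bar z_j}+z_j/4R^2)$. Apply
the assumed estimate to $D_Rf$, with $f$ a Schwartz function, and multiply by
$R^{2n-N}$. Letting $R\to\infty$ and using \eqref{lsc}, we get
$\|\nabla^NSf\|_1\leq C\|\nabla^Nf\|_1$.

To identify $\sigma$, let $g(z)=e^{-|z|^2/4}$ and $h=Pg$ with $P\in\mathcal B$.
For $R=\sqrt{\coth t}$, the Plancherel formula, \eqref{mehler} and Lemma
\ref{lem-gauss} give
\[
(S_Rg,h)=R^{2n}(T_MD_Rg,D_Rh)
=(2\cosh t)^n\,\overline{\gamma(t)}\,\tr\big((G(P)e^{-2tH})^*M\big).
\]
By \eqref{abel} this tends to $\kappa B_P$ as $R\to\infty$. Since
$S_{sR}=D_s^{-1}S_RD_s$, it follows that $(D_s^{-1}SD_sg,h)=\kappa B_P$ for every
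$s>0$. By Hecke's identity the Euclidean Fourier transform of $h$ is
$\kappa P(\zeta)e^{-|\zeta|^2}$, and so
\begin{equation}\label{symbol}
\int_{\R^{2n}}\sigma(s\zeta)\,\overline{P(\zeta)}\,e^{-2|\zeta|^2}\,d\zeta
=\kappa B_P\qquad(s>0,\ P\in\mathcal B).
\end{equation}
Fix $r>0$ and put $v=D_r\sigma-\sigma$. By \eqref{symbol} and a change of
variables, $\int v\overline Pe^{-u|\zeta|^2}d\zeta=0$ for all $u>0$.
Differentiating in $u$, we see that $ve^{-|\zeta|^2}$ annihilates all
$|\zeta|^{2l}\overline P$, and these span the polynomials. Thus $v=0$, that is,
$\sigma$ is homogeneous of degree zero. By Theorem \ref{thm-BP} it is constant.
A nonconstant $P\in\mathcal B$ has mean zero on spheres about the origin, so
\eqref{symbol} gives $B_P=0$.
\end{proof}

\section{Fourier multipliers on Heisenberg Sobolev spaces}\label{sec-H}

We now turn to Theorem \ref{thm-H}. If $T_m$ is bounded on either
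$W^{N,1}(\He^n)$ or $\mathring W^{N,1}(\He^n)$, then
\begin{equation}\label{hyp}
\|X_1^NT_mf\|_1\leq C\|f\|_{W^{N,1}},\qquad f\in C_c^\infty(\He^n).
\end{equation}
This is all we need, so the two spaces can be treated together.

\begin{lemma}\label{lem-H}
If \eqref{hyp} holds, then there is a finite measure $\mu$ on $\He^n$ such that
$T_mf=\mu*f$ for all $f\in C_c^\infty(\He^n)$.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\He^n)$ and consider the right translation
\[
\rho_rf(z,t)=f\big((z,t)(ire_1,0)\big)=f\big(z+ire_1,\,t-\tfrac12rx_1\big).
\]
By the chain rule $X_1\rho_r=\rho_r(X_1-r\partial_t)$, while the other $X_j$, all
the $Y_j$ and $\partial_t$ commute with $\rho_r$. In $\|\rho_rf\|_{W^{N,1}}$
every term except the one with $X_1^N$ is therefore $O(r^{N-1})$, and
\[
\lim_{r\to\infty}r^{-N}\|\rho_rf\|_{W^{N,1}}=\|\partial_t^Nf\|_1 .
\]
Since $T_m$ commutes with $\rho_r$, inequality \eqref{hyp} for $\rho_rf$ reads
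\[
\|(r^{-1}X_1-\partial_t)^NT_mf\|_1\leq Cr^{-N}\|\rho_rf\|_{W^{N,1}} .
\]
The operator $T_m$ also commutes with the central translations
$U_sf(z,t)=f(z,t-s)$, so that $\partial_t^NT_mf=T_m\partial_t^Nf\in L^2$. Letting
$r\to\infty$ and using \eqref{lsc}, we obtain
\begin{equation}\label{central}
\|T_m\partial_t^Nf\|_1\leq C\|\partial_t^Nf\|_1 .
\end{equation}

To remove the derivatives, apply \eqref{central} to the test function
\[
F_s(z,t)=\int_{[0,s]^N}f(z,t-u_1-\dots-u_N)\,du,
\]
for which $\partial_t^NF_s=(I-U_s)^Nf$. This gives
$\|(I-U_s)^NT_mf\|_1\leq2^NC\|f\|_1$. As $s\to\infty$, the translates
$U_{ks}T_mf$, $1\leq k\leq N$, tend to zero weakly in $L^2$. By \eqref{lsc} again,
\[
\|T_mf\|_1\leq2^NC\|f\|_1 .
\]

Finally, let $\varphi_k\in C_c^\infty(\He^n)$ be an approximate identity with
$\|\varphi_k\|_1=1$. A subsequence of $T_m\varphi_k$ converges weak-$*$ to a
finite measure $\mu$. In the identity $T_m(\varphi_k*f)=(T_m\varphi_k)*f$, the
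left side tends to $T_mf$ in $L^2$ and the right side tends to $\mu*f$ pointwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-H}]
Let $\mu$ be as in Lemma \ref{lem-H} and $f\in C_c^\infty(\He^n)$. Homogeneity
says that $(\mu*f)\circ\delta_r=\mu*(f\circ\delta_r)$. Both sides are continuous,
and evaluating them at the origin gives
\[
\int_{\He^n}f(g^{-1})\,d\mu(g)=\int_{\He^n}f(\delta_rg^{-1})\,d\mu(g).
\]
As $r\to\infty$, the right side tends to $\mu(\{0\})f(0)$ by dominated
convergence. So $\mu$ is a point mass at the origin and $T_m=cI$ with
$c=\mu(\{0\})$. This means that $m(\lambda)=cI$ for almost every $\lambda$. If
homogeneity is imposed pointwise as in \cite[(1.1)]{BGT}, then each $m(\lambda)$
is conjugate to $m(\lambda/|\lambda|)$, and the equality holds for all
$\lambda\neq0$.
\end{proof}

\begin{remark}
The converses of Lemmas \ref{lem-W} and \ref{lem-H} are immediate, since
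$T_{W(\mu)}$ and $f\mapsto\mu*f$ are integrals of left translations, which
preserve the Sobolev norms. Hence for every $N\geq1$ the multipliers of
$W_L^{N,1}(\C^n)$, $W^{N,1}(\He^n)$ and $\mathring W^{N,1}(\He^n)$ are exactly
the transforms of finite measures. In particular the last two spaces have the
same multipliers, which answers the other question raised after
\cite[Theorem 1.2]{BGT}.
\end{remark}

\end{document}
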